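\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\overline F}
\newcommand{\W}{\mathcal W}

\title{Precise large deviations for random walk\\ in random environment in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove precise large deviation results for the hitting times of a directionally transient random walk in an i.i.d.\ random environment on $\ZZ^d$. For $d=1$ such results rest on a stochastic recurrence equation and on Kesten's theorem about its power law tails. For uniformly elliptic walks with $d\ge2$ no such recursion is available, and the known slowdown estimates concern only the logarithm of the probability. We show that a theorem of Nagaev type nevertheless holds in every dimension. It covers all uniformly elliptic nestling walks that satisfy Sznitman's condition (T). From the central limit range up to stretched exponential thresholds, the tail of the centered hitting time is asymptotic to the tail of a Gaussian variable plus the longest time between regenerations. We deduce the exact asymptotics of the slowdown probability and show that, in total variation, a delayed walk is an ordinary walk caught in a single trap at a uniformly distributed position. The main step is a proof that the regeneration time is subexponential, which does not require its tail to be known. We also determine the associated ruin probability.
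\end{abstract}

\section{Introduction}

Since the work of Kesten \cite{Kesten}, the stochastic recurrence equation
\begin{equation}\label{sre}
Y_n=A_nY_{n-1}+1,\qquad n\in\ZZ,
\end{equation}
with i.i.d.\ positive coefficients $A_n$, has been the standard example of a system in which light-tailed noise produces heavy tails. If $\EE A_0^\alpha=1$ for some $\alpha>0$ and mild further conditions hold, the stationary solution satisfies $\PP\{Y_0>x\}\sim c_\infty x^{-\alpha}$; see also Goldie \cite{Goldie}. The large deviations of its partial sums are described by the following result, which we quote for the special form \eqref{sre} of the equation.

\begin{theorem}[Buraczewski, Damek, Mikosch and Zienkiewicz \cite{BDMZ}]\label{thm:bdmz}
Suppose that $\EE A_0^\alpha=1$ and $\EE A_0^{\alpha+\eps}<\infty$ for some $\alpha,\eps>0$, and that $\log A_0$ is nonarithmetic. Put $d_n=n\EE Y_0$ if $\alpha>1$ and $d_n=0$ otherwise, and let $s_n=o(n)$. Then
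\[
\PP\{Y_1+\dots+Y_n-d_n>x\}\sim c_\infty\,n\,\PP\{Y_0>x\}
\]
uniformly for $x_n\le x\le e^{s_n}$. Here $x_n=n^{1/\alpha}(\log n)^M$ with $M>2$ if $\alpha\le2$, and $x_n/(\sqrt n\log n)\to\infty$ if $\alpha>2$.
\end{theorem}

This is the counterpart for \eqref{sre} of the theorems of A.~V. and S.~V. Nagaev \cite{NagaevA,NagaevS} on i.i.d.\ summands. It has been extended to other Markov chains by Mikosch and Wintenberger \cite{MW} and to sample paths by Chen, Rhee and Zwart \cite{CRZ}.

Equation \eqref{sre} owes much of its prominence to random walk in random environment. Let $\omega(z,\cdot)$, $z\in\ZZ^d$, be i.i.d.\ probability vectors on the $2d$ unit vectors, with strictly positive entries and joint law $\PP$. Given $\omega$, the walk $(X_k)$ steps from $z$ to $z+e$ with probability $\omega(z,e)$. We write $P_{z,\omega}$ for its quenched law when $X_0=z$, and $P_z=\EE P_{z,\omega}$ for its annealed law. The \emph{level} of a site is $h(z)=z\cdot e_1$, and
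\[
T_n=\inf\{k\ge0:h(X_k)=n\}.
\]
[Throughout, $|\cdot|$ is the maximum norm, and $c,C$ denote positive constants that may change from line to line.]

For $d=1$ and $A_n=\omega(n,-1)/\omega(n,1)$ one has $E_{0,\omega}T_n=2(Y_0+\dots+Y_{n-1})-n$. So Theorem \ref{thm:bdmz} describes the large deviations of the quenched mean of $T_n$. The limit laws of $T_n$ itself were found by Kesten, Kozlov and Spitzer \cite{KKS}. Logarithmic estimates for the probability that the walk is slowed down are due to Dembo, Peres and Zeitouni \cite{DPZ} and Fribergh, Gantert and Popov \cite{FGP}. Buraczewski and Dyszewski \cite{BD} replaced them by exact asymptotics of the kind in Theorem \ref{thm:bdmz}.

For $d\ge2$ the mean hitting times still solve a linear equation with i.i.d.\ coefficients, but it cannot be solved by iteration. The basic tool is then regeneration. An integer $k\ge1$ is a \emph{regeneration time} if $h(X_i)<h(X_k)\le h(X_j)$ for all $i<k\le j$. If $h(X_k)\to\infty$ a.s., there are infinitely many regeneration times $\tau_1<\tau_2<\cdots$. Put $\tau_0=0$. \emph{Slab} $i$ is the piece of the path between $\tau_i$ and $\tau_{i+1}$, translated to start at the origin. Its duration, width and radius are
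\[
t_i=\tau_{i+1}-\tau_i,\qquad \ell_i=h(X_{\tau_{i+1}}-X_{\tau_i}),\qquad
\rho_i=\max_{\tau_i\le k\le\tau_{i+1}}|X_k-X_{\tau_i}|.
\]
Under $P_0$ the slabs are independent, and those with $i\ge1$ have the same law. The backtracking time $D=\inf\{k:h(X_k)<h(X_0)\}$ is infinite with positive probability, and under $P_0\{\,\cdot\mid D=\infty\}$ all slabs are independent and distributed as slab $1$. These facts are due to Sznitman and Zerner \cite{SZ}; they do not need uniform ellipticity, see \cite[Section 2]{RAS}. Sznitman's condition \cite{Sz01} in direction $e_1$ is
\begin{equation}\tag{T}
P_0\{h(X_k)\to\infty\}=1\quad\text{and}\quad E_0e^{c\rho_0}<\infty\ \text{ for some }c>0.
\end{equation}

The environment is \emph{uniformly elliptic} if its entries are bounded away from zero. In that case, for $d\ge2$, (T) is equivalent to the other standard ballisticity conditions \cite{BDR,GR}, and if it holds in some direction it holds in a coordinate direction \cite{Sz02}. The environment is \emph{nestling} if $0$ lies in the interior of the convex hull of the support of the local drift $\sum_e\omega(0,e)e$. Nestling environments contain traps, and the following bounds are known.

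\begin{theorem}[Sznitman \cite{Sz00,Sz02}, Berger \cite{Berger}, Peretz \cite{Peretz}]\label{thm:known}
Let $d\ge2$, let the environment be uniformly elliptic and nestling, and assume {\rm(T)}. Let $a<4/3$ if $d=2$, and $a<d$ if $d\ge3$. Then, for large $x$,
\[
\exp\{-C(\log x)^d\}\le P_0\{\tau_1>x\}\le\exp\{-(\log x)^a\}.
\]
\end{theorem}

The lower bound and the case $d=2$ are due to Sznitman, the case $d\ge4$ to Berger, and the case $d=3$ to Peretz. The slowdown probability obeys bounds of the same form.

The purpose of this paper is to pass from such logarithmic estimates to exact asymptotics, and thus to prove the analog of Theorem \ref{thm:bdmz} for $T_n$ in every dimension. The theory of i.i.d.\ sums \cite{DDS,Roz} shows what is needed. The tail of $t_1$ must be insensitive to small shifts, and two long slabs must be much less likely than a single slab of the same total duration. These are statements about ratios of tail probabilities. They do not follow from Theorem \ref{thm:known}, and insensitivity would not follow even from the exact first-order behavior of $\log P_0\{\tau_1>x\}$. In dimension one both come from regular variation, that is, from Kesten's theorem. In higher dimensions we have neither regular variation nor a description of the most likely trap.

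We obtain both properties without computing the tail. Insensitivity comes from inserting loops into paths. For the second property we show that the tail agrees, up to a factor $x^{o(1)}$, with a mixture of exponential tails whose random rate is a principal eigenvalue. For such a mixture, staying longer in the deeper of two traps costs no more than dividing the time between them, and it saves the cost of creating the second trap. The walk is not reversible, so the principal eigenvalue does not by itself control the time spent in a box. We show that the error is governed by the number of deep wells in the box, and that many wells are very unlikely because they use disjoint parts of the environment.

Several of these ideas have antecedents. The connection between $\tau_1$, traps and principal eigenvalues goes back to Sznitman \cite{Sz00}. Loop insertion is a pathwise form of Brown's inequality for geometric sums \cite{Brown}, and the resulting bound is related to the surprise probabilities of Norris, Peres and Zhai \cite{NPZ}. Our wells are metastable points in the spirit of Bovier et al.\ \cite{BEGK}. For i.i.d.\ sums, asymptotics on the whole axis were studied by Rozovskii \cite{Roz}, and conditional limits in total variation by Armend\'ariz and Loulakis \cite{AL}.

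Section \ref{sec:main} contains the large deviation theorem and its companions. They are proved in Section \ref{sec:proof} through a sequence of lemmas. In Section \ref{sec:ruin} we find the probability that the walk ever falls far behind a linear schedule, the analog of the ruin probability in \cite{BDMZ}. The appendices contain the classical facts that we use and the proof of one lemma.

\section{Main result}\label{sec:main}

Let $d\ge1$. Besides (T) we assume only rough bounds on the tail of $\tau_1$: there are $\alpha>0$ and $1\le a\le b<a+1$ such that, for large $x$,
\begin{equation}\tag{H}
\exp\{-C(\log x)^b\}\le P_0\{\tau_1>x\}\le\exp\{-\alpha(\log x)^a\}.
\end{equation}
Under the assumptions of Theorem \ref{thm:known}, (H) holds with $b=d$ and with $\alpha$ as large as we like. \emph{Hence all the results below apply to every uniformly elliptic nestling walk on $\ZZ^d$, $d\ge2$, that satisfies {\rm(T)}.} Condition (H) also holds, with $a=b=1$, whenever the tail of $\tau_1$ lies between two powers of $x$. Uniform ellipticity is not used in the proofs.

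Write
\[
\F_0(x)=P_0\{t_0>x\},\qquad \F(x)=P_0\{t_1>x\},\qquad m=E_0\ell_1.
\]
If $\alpha>1$, then $v=m/E_0t_1$ is the a.s.\ limit of $h(X_n)/n$, and we put $\gamma=1/v$. If $\alpha\le1$, we put $\gamma=0$. If $\alpha>2$, let $\sigma^2=m^{-1}E_0(t_1-\ell_1/v)^2$.

\begin{theorem}\label{thm:main}
Assume {\rm(T)} and {\rm(H)}, and let $s_n=o(n^{1/b})$.
\begin{enumerate}
\item[\rm(1)] Let $\delta>0$ and $x_n=n^{\delta+1/\min(\alpha,2)}$. Then
\begin{equation}\label{main1}
\lim_{n\to\infty}\ \sup_{x_n\le x\le e^{s_n}}
\left|\frac{P_0\{T_n-\gamma n>x\}}{\F_0(x)+(n/m)\F(x)}-1\right|=0.
\end{equation}
If $s_n=O(\log n)$, the term $\F_0(x)$ may be omitted.
\item[\rm(2)] Let $\alpha>2$. Put $M_n=\max_{0\le i\le n/m}t_i$, and let $Z$ be a standard normal variable independent of the walk. Then
\begin{equation}\label{main2}
\lim_{n\to\infty}\ \sup_{-\infty<x\le e^{s_n}}
\left|\frac{P_0\{T_n-n/v>x\}}{P_0\{\sigma\sqrt n\,Z+M_n>x\}}-1\right|=0.
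\end{equation}
\end{enumerate}
\end{theorem}

In particular, we obtain the exact asymptotics of the slowdown probability.

\begin{corollary}\label{cor:slow}
Assume {\rm(T)} and {\rm(H)} with $\alpha>1$. For $0<w<v$,
\[
P_0\{h(X_n)<wn\}\sim\frac{wn}{m}\,\F\big((1-w/v)n\big),\qquad n\to\infty.
\]
\end{corollary}

The next theorem says how a large delay occurs. Let $Q_{n,x}$ be the law of the following modified walk. Choose an index uniformly from $\{1,\dots,\lfloor n/m\rfloor\}$, condition the slab with this index to last longer than $x$, and leave all other slabs unchanged.

\begin{theorem}\label{thm:trap}
Assume {\rm(T)} and {\rm(H)}, and let $\delta$ and $x_n$ be as above. Uniformly for $x_n\le x\le n^{1/\delta}$, the total variation distance between $P_0\{\,\cdot\mid T_n-\gamma n>x\}$ and $Q_{n,x}$ tends to zero. With probability tending to one, the conditioned slab has radius at most $C(\log x)^b$.
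\end{theorem}

These results rest on the following properties of the regeneration time. Let $R=\lceil(\log x)^{b+1}\rceil$ and $B=\{z\in\ZZ^d:|z|\le R\}$. Let $e^{-\Lambda}$ be the Perron eigenvalue of the transition matrix of the walk restricted to $B$. Thus $\Lambda$ depends on $x$ and $\omega$.

\begin{theorem}\label{thm:tail}
Assume {\rm(T)} and {\rm(H)}. The following hold as $x\to\infty$.
\begin{enumerate}
\item[\rm(1)] Both $\F(x)$ and $\F_0(x)$ equal $x^{o(1)}\,\EE e^{-\Lambda x}$.
\item[\rm(2)] For each $\eps>0$, $\F(x+s)\sim\F(x)$ and $\F_0(x+s)\sim\F_0(x)$ uniformly for $|s|\le x^{1-\eps}$.
\item[\rm(3)] The law of $t_1$ is subexponential: $P_0\{t_1+t_2>x\}\sim2\F(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $\F_0(x)$ in \eqref{main1} accounts for a trap at the starting point. For $b=1$ the upper limit $e^{s_n}$ is the same as in Theorem \ref{thm:bdmz}. Relation \eqref{main2} includes the whole transition between the Gaussian and the trapping regime. Part (1) of Theorem \ref{thm:tail} shows that $t_1$ has no exponential moments, so that $\sigma>0$ by (T).

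We do not evaluate $\F$ beyond Theorem \ref{thm:tail}. Walks whose regeneration times have stretched exponential tails, as may happen when $0$ lies on the boundary of the convex hull of the drifts, are not covered by (H).
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\subsection{Basic decompositions}

Conditions (T) and (H) are in force from now on, and $x$ is a large parameter. We use the following notation.
\begin{itemize}
\item $L=\log x$. The number $R$, the box $B$ and the rate $\Lambda$ are as in Theorem \ref{thm:tail}, and $V$ is the number of sites of $B$. Both $R$ and $V$ are bounded by powers of $L$.
\item $\zeta=\inf\{k:X_k\notin B\}$, and
\[
S(t)=\max_{z\in B}P_{z,\omega}\{\zeta>t\},\qquad \Phi(u)=\EE e^{-\Lambda u}.
\]
\item A quantity is \emph{negligible} if it is $O(\exp\{-ML^b\})$ for every $M$, and an event is negligible if its probability is. A negligible quantity stays negligible when multiplied by a power of $x$. By (H) it is $o(\F_0(3x))$.
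\item Given a threshold $y$, slab $i$ is \emph{long} if $t_i>y$. With $\xi_i=t_i-\gamma\ell_i$ we put
\[
J_k=\sum_{i=0}^kt_i\one_{\{t_i>y\}},\qquad U_k=\sum_{i=1}^k\xi_i\one_{\{t_i\le y\}},
\]
empty sums being zero.
\item For fixed $\eps>0$, a pair $(N,y)$ is \emph{admissible} if $x^{1/2}\le y\le3x$ and $1\le N\le y^{\alpha-\eps}$.
\end{itemize}
Error terms are uniform over the stated ranges of all parameters other than $\eps$.

We have $\F\le C\F_0$, and $\F_0(u)\le u^{-\alpha}$ for large $u$. By (T), the event $\{\rho_i>R\}$ is negligible. A walk started in $B$ has left $B$ by its $(2R+1)$st regeneration time. Therefore $P_z\{\zeta>t\}\le CR\,\F_0(t/(2R+1))$, and (H) gives
\begin{equation}\label{stay}
V\max_{z\in B}P_z\{\zeta>t\}\le\exp\{-(\alpha-o(1))(\log t)^a\},\qquad t\ge x^{1/5}.
\end{equation}

Let $\varphi>0$ be the right Perron eigenvector on $B$. Then $e^{\Lambda k}\varphi(X_k)\one_{\{\zeta>k\}}$ is a martingale under $P_{z,\omega}$. Starting it at a maximum point of $\varphi$, we get, for integers $t\ge0$,
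\begin{equation}\label{perron}
S(t)\ge e^{-\Lambda t}.
\end{equation}
Stopping it at the first visit to the starting point at or after time $s$, we get
\begin{equation}\label{loop}
P_{z,\omega}\{X_k=z\text{ for some }k\text{ with }s\le k<\zeta\}\le e^{-\Lambda s},\qquad z\in B.
\end{equation}

For an admissible pair, the probability that more than $R$ of the slabs $0,\dots,N$ are long is at most $(CNy^{-\alpha})^R$, which is negligible. The event that one of these slabs has radius greater than $R$ is negligible too. Let $\nu=\min\{k:\ell_0+\dots+\ell_k\ge n\}$. Then $\nu<n$ and $\tau_\nu\le T_n\le\tau_{\nu+1}$, and the level $n$ differs from both $h(X_{\tau_\nu})$ and $h(X_{\tau_{\nu+1}})$ by at most $\ell_\nu$. Consequently, if $(2n,y)$ is admissible, then outside a negligible event
\begin{equation}\label{sandwich}
U_{\nu-1}+J_{\nu-1}-Cy\le T_n-\gamma n\le U_\nu+J_\nu+Cy.
\end{equation}
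The term $Cy$ absorbs slab $0$ if it is not long, as well as the at most $R+2$ widths that have been omitted.

The rest of the proof is arranged as follows.
\begin{itemize}
\item Section \ref{sec:hazard} bounds the hazard rate of the regeneration time.
\item Section \ref{sec:box} shows that $\F_0\le x^{o(1)}\Phi$.
\item Section \ref{sec:several} bounds, in terms of $\Phi$, the contribution of two or more long slabs.
\item Section \ref{sec:semi} shows that $\Phi\le x^{o(1)}\F$ and proves Theorem \ref{thm:tail}.
\item Section \ref{sec:final} combines these results with \eqref{sandwich}.
\end{itemize}

\subsection{Bounds for $P_0\{\tau_1=u\}$}\label{sec:hazard}

\begin{lemma}\label{lem:hazard}
Let $G(u)$ denote either $P_0\{\tau_1\ge u\}$ or $P_0\{\tau_1\ge u,\,D=\infty\}$. For integers $u\in[x/2,2x]$,
\[
G(u)-G(u+1)\le\frac{V^2R}{u}\,G(u)+\text{\rm a negligible term}.
\]
\end{lemma}

\begin{proof}
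In the second case all events below are intersected with $\{D=\infty\}$. Fix $\omega$ and a site $w$ with $h(w)\ge1$. Let $H=\{z:h(z)<h(w)\}$ in the first case and $H=\{z:0\le h(z)<h(w)\}$ in the second. Let $\mathcal E$ be the set of finite paths from $0$ to $w$ that stay in $H$ before their last step and that contain, for each $1\le j<h(w)$, a step from level $j$ to level $j-1$. The weight of a path is the product of its transition probabilities. The quenched probability of $\{\tau_1=k,X_{\tau_1}=w\}$ equals $P_{w,\omega}\{D=\infty\}$ times the total weight of the paths in $\mathcal E$ of length $k$.

For $z\in H$, let $f(u)$ be the total weight of the paths in $\mathcal E$ that visit $z$ and have length at least $u$. Let $q=q(z,w)$ be the probability that the walk started at $z$ returns to $z$ without leaving $H$. We claim that
\begin{equation}\label{insert}
f(u+1)\ge q\,f(u).
\end{equation}
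Cut a path $\pi$ counted by $f(u)$ at its visits to $z$. This gives an initial piece $\pi^-$, excursions $\pi_1,\dots,\pi_r$ from $z$ to $z$, and a final piece $\pi^+$. Let $j\in\{0,\dots,r\}$ be minimal such that $\pi^-\pi_1\cdots\pi_j\pi^+$ belongs to $\mathcal E$ and has length at least $u$. Insert, directly after $\pi^-\pi_1\cdots\pi_j$, one further excursion from $z$ to $z$ in $H$. The new path contains all steps of $\pi$, so it belongs to $\mathcal E$, and its length exceeds $u$. It has the same minimal index $j$ as $\pi$, so both $\pi$ and the inserted excursion can be recovered from it. The possible excursions have total weight $q$. This proves \eqref{insert}, and hence
\begin{equation}\label{hazq}
P_{0,\omega}\{\tau_1=u,\ X_{\tau_1}=w,\ z\text{ is visited before }\tau_1\}
\le(1-q)\,P_{0,\omega}\{\tau_1\ge u,\ X_{\tau_1}=w\}.
\end{equation}

If $\tau_1=u$ and $\rho_0\le R$, then $X_{\tau_1}\in B$ and some $z\in B$ is visited at least $u/V$ times before $\tau_1$. For a pair $(z,w)$ with $1-q>VR/u$, the probability of so many visits to $z$ before leaving $H$ is at most $q^{u/V-1}\le e^{1-R}$. For the other pairs we sum \eqref{hazq} over $z,w\in B$. Altogether,
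\[
P_{0,\omega}\{\tau_1=u,\ \rho_0\le R\}\le\frac{V^2R}{u}P_{0,\omega}\{\tau_1\ge u\}+V^2e^{1-R}.
\]
It remains to average over $\omega$.
\end{proof}

\subsection{Bounds for the survival probability $S(t)$}\label{sec:box}

For a nonreversible chain, $S(t)$ can be much larger than $e^{-\Lambda t}$, because the chain can pass through several wells in succession. We first define the wells and count them.

For $A\subset B$ let $P_A$ be the transition matrix restricted to $A$, and let $g_A=(I-P_A)^{-1}$ be its Green function. We have $\det(I-P_A)>0$, the empty determinant being $1$. By Cramer's rule,
\[
g_A(z,z)=\frac{\det(I-P_{A\setminus\{z\}})}{\det(I-P_A)},\qquad z\in A.
\]
Put $\theta=x^{1/4}$, and let $\W\subset B$ be a set that maximizes
\[
\theta^{-\#\W}\det(I-P_{B\setminus\W}),
\]
ties being broken by a fixed rule. We call its elements \emph{wells}. Comparing $\W$ with the sets obtained by adding or removing one point, we find that
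\begin{equation}\label{wells}
g_{B\setminus\W}(z,z)\le\theta\quad\text{for }z\in B\setminus\W,\qquad
g_{(B\setminus\W)\cup\{z\}}(z,z)\ge\theta\quad\text{for }z\in\W.
\end{equation}

\begin{lemma}\label{lem:wells}
For large $x$ and all integers $k\ge1$, $\PP\{\#\W\ge k\}\le\exp\{-ckL^a\}$.
\end{lemma}

\begin{proof}
The \emph{basin} of a well $z$ is the set of starting points from which, with probability greater than $1/2$, the first point of $\W\cup B^c$ that the walk visits is $z$. Time $0$ is included here. The basins are disjoint subsets of $B$, and each contains its well.

By \eqref{wells}, the walk started at a well $z$ reaches $(\W\setminus\{z\})\cup B^c$ before returning to $z$ with probability at most $1/\theta$. From any point outside the basin of $z$, it reaches this set before $z$ with probability at least $1/2$. So it leaves the basin before returning to $z$ with probability at most $2/\theta$. It therefore stays in the basin for $t=\lfloor\theta/4\rfloor$ steps with probability at least $1/2$.

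Fix distinct $z_1,\dots,z_k\in B$. Run $k$ walks from these points for $t$ steps, independently in the same environment. Consider the event that all of them stay in $B$ and their ranges are pairwise disjoint. If all $z_i$ are wells, its quenched probability is at least $2^{-k}$. On the other hand, the weights of disjoint paths are independent under $\PP$, so its annealed probability is at most $\prod_iP_{z_i}\{\zeta>t\}$. Markov's inequality and a sum over $z_1,\dots,z_k$ give
\[
\PP\{\#\W\ge k\}\le\Big(2V\max_{z\in B}P_z\{\zeta>t\}\Big)^k.
\]
The lemma follows from \eqref{stay}.
\end{proof}

Define
\[
\mathcal G=\{\#\W\le L^{b-a}\log L\},\qquad K=\exp\{L^{b-a}(\log L)^3\}.
\]
The complement of $\mathcal G$ is negligible by Lemma \ref{lem:wells}. Since $b<a+1$, we have $K=x^{o(1)}$. This is the only purpose of that inequality in (H).

\begin{lemma}\label{lem:surv}
Let $\lambda=\min(\Lambda,x^{-1/3})$. For large $x$, on $\mathcal G$,
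\[
S(t)\le Ke^{-\lambda t}\qquad\text{for all integers }t\text{ with }0\le\lambda t\le R^3.
\]
\end{lemma}

\begin{proof}
Put $k=\#\W$ and $\Delta=\lceil1/\lambda\rceil$. Then $\Delta\ge x^{1/3}$, $1\le\lambda\Delta\le2$ and $t\le R^3\Delta$. By \eqref{wells}, the expected exit time from $B\setminus\W$ is at most $V\theta$ from every starting point. By the Markov property, this exit time exceeds $\Delta$ with probability at most $2\exp\{-\Delta/(4V\theta)\}$. Hence the probability that the walk is in $B\setminus\W$ at $\Delta+1$ consecutive times in $[0,t]$ is at most
\[
2(t+1)\exp\{-\Delta/(4V\theta)\}\le\exp\{-x^{1/13}\}\le e^{-\lambda t}.
\]

Consider a path with $\zeta>t$ that has no such stretch. Let $z_1$ be the first well that it visits, at time $r_1$, and let $r_1'$ be the time of the last visit to $z_1$ in $[0,t]$. Let $z_2$ be the first well visited after $r_1'$, at time $r_2$, and continue in this way. We obtain distinct wells $z_1,\dots,z_j$ with $0\le j\le k$. Each of the $j+1$ gaps before, between and after the intervals $[r_i,r_i']$ has length at most $\Delta+1$. If $u_i$ is $r_i'-r_i$ rounded down to a multiple of $\Delta$, then
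\begin{equation}\label{plan}
u_1+\dots+u_j\ge t-3(k+1)\Delta.
\end{equation}

Now fix a list $(z_i,u_i)_{i\le j}$ that satisfies \eqref{plan}. Define stopping times as follows. Wait for a visit to $z_1$, then for a visit to $z_1$ at least $u_1$ steps later, then for a visit to $z_2$, and so on. For a path that produces this list, the two stopping times associated with $z_i$ are at most $r_i$ and $r_i'$, by induction on $i$. In particular, all of them precede $\zeta$. By the strong Markov property and \eqref{loop}, this has probability at most
\[
\prod_{i\le j}e^{-\Lambda u_i}\le e^{6(k+1)}e^{-\lambda t}.
\]
There are at most $(k+1)(V(R^3+1))^k$ lists. Thus $S(t)\le L^{C(k+1)}e^{-\lambda t}$, and $L^{C(k+1)}\le K$ on $\mathcal G$ for large $x$.
\end{proof}

\begin{lemma}\label{lem:upper}
Uniformly for $x^{1/2}\le u\le3x$,
\[
\F_0(u)+\F(u)\le x^{o(1)}\Phi(u).
\]
In particular, $\Phi(u)\ge\exp\{-CL^b\}$ for $u\le3x$.
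\end{lemma}

\begin{proof}
We have $\F_0(u)\le P_0\{\rho_0>R\}+\EE S(\lfloor u\rfloor)$. We apply Lemma \ref{lem:surv} on $\mathcal G$. If $\Lambda u\le R$, then $\lambda=\Lambda$ and $S(\lfloor u\rfloor)\le eKe^{-\Lambda u}$. If $\Lambda u>R$, then also $\lambda u>R$, and $S(\lfloor u\rfloor)\le S(\lfloor R/\lambda\rfloor)\le Ke^{1-R}$ is negligible. So $\F_0(u)$ is at most $eK\Phi(u)$ plus a negligible term. By the lower bound in (H), this term can be absorbed on the left. Finally, $\F\le C\F_0$.
\end{proof}

\subsection{Bounds for several long slabs}\label{sec:several}

The next lemma is the precise form of the statement that one deep trap is more efficient than several.

\begin{lemma}\label{lem:several}
Uniformly for admissible pairs $(N,y)$ and $y\le u\le3x$,
\[
P_0\{J_N>u,\text{ at least two of the slabs }0,\dots,N\text{ are long}\}
\le N^2y^{-\alpha}x^{o(1)}\,\Phi(u).
\]
\end{lemma}

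\begin{proof}
By Lemma \ref{lem:upper}, negligible terms can be absorbed in the right-hand side. So we may assume that the number $r$ of long slabs satisfies $2\le r\le R$. The same lemma provides $K_1=x^{o(1)}$ such that $P_0\{t_i>s\}\le K_1\Phi(s)$ for all $i$ and all $s\in[y,u]$.

Let $\Lambda_1,\dots,\Lambda_r$ be independent copies of $\Lambda$. Given these, let $\eta_1,\dots,\eta_r$ be independent exponential variables with rates $\Lambda_1,\dots,\Lambda_r$. Each $\eta_j$ has tail $\Phi$. Consider the condition
\[
\min_js_j>y,\qquad s_1+\dots+s_r>u.
\]
When all variables but $s_j$ are fixed, it either fails or reads $s_j>s$ for some $s\in[y,u]$. We can therefore replace the durations by the $\eta_j$ one at a time. For distinct indices $i_1,\dots,i_r$ this gives
\begin{equation}\label{dom}
P_0\Big\{\min_jt_{i_j}>y,\ \sum_jt_{i_j}>u\Big\}\le K_1^r\,\PP\Big\{\min_j\eta_j>y,\ \sum_j\eta_j>u\Big\}.
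\end{equation}

Put $\Lambda_*=\min_j\Lambda_j$. Given the rates, $\sum_j\eta_j$ is stochastically smaller than a sum of $r$ exponential variables with rate $\Lambda_*$. It exceeds $u$ with probability at most $e^{-\Lambda_*u}(1+\Lambda_*u)^{r-1}$. If $\Lambda_*u>R^3$, this is at most $e^{-R^3/2}$. If $\Lambda_j>R^3/y$, then $\eta_j>y$ has conditional probability at most $e^{-R^3}$. In the remaining case we distinguish which rate is the smallest and use independence. With $p=\PP\{\Lambda\le R^3/y\}$, the probability on the right of \eqref{dom} is therefore at most
\begin{equation}\label{mix}
r(1+R^3)^{r-1}p^{r-1}\Phi(u)+(r+1)e^{-R^3/2}.
\end{equation}

If $\Lambda\le R^3/y$, then $S(t)\ge e^{-1}$ for $t=\lfloor y/R^3\rfloor$, by \eqref{perron}. Markov's inequality and \eqref{stay} give $p\le y^{-\alpha}x^{o(1)}$. Now multiply \eqref{mix} by $((N+1)K_1)^r$ and sum over $2\le r\le R$. The second terms have a negligible sum, because $((N+1)K_1)^R\le e^{CRL}$. The first terms decrease geometrically in $r$, because $Np\le y^{-\eps}x^{o(1)}$. The term with $r=2$ has the stated size.
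\end{proof}

\subsection{Semi-final steps: the tail of the regeneration time}\label{sec:semi}

To bound $\F$ from below in terms of $\Phi$, we must show that a trap can be entered from the left at little cost. This is the content of the next lemma, which is proved in Appendix \ref{app:half}.

\begin{lemma}\label{lem:half}
For an integer $u\in[x^{1/2},3x]$ put
\[
q(u)=\max_{z\in B}P_{z,\omega}\{X_k\in B\text{ and }h(X_k)\ge h(z)\text{ for all }k\le u\}.
\]
On $\mathcal G\cap\{\Lambda u\le R\}$ we have $q(u)\ge x^{-o(1)}e^{-\Lambda u}$, with a deterministic $o(1)$.
\end{lemma}

\begin{proposition}\label{prop:sum}
Uniformly for $x^{2/3}\le u\le2x$,
\begin{equation}\label{lower}
\Phi(u)\le x^{o(1)}\F(u).
\end{equation}
Moreover, uniformly for admissible pairs $(N,y)$ and $x^{2/3}\le y\le u\le2x$,
\begin{equation}\label{sum}
P_0\{J_N>u\}\sim P_0\Big\{\max_{0\le i\le N}t_i>u\Big\}\sim\F_0(u)+N\F(u).
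\end{equation}
\end{proposition}

\begin{proof}
To prove \eqref{lower}, take $N=3R+1$, $y=x^{1/2}$ and $u'=\lceil u+Ny\rceil$. On $\{\Lambda u'\le R\}$ we have $\Lambda(u'-u)\le1$, and on its complement $e^{-\Lambda u}\le e^{-R/2}$. So Lemma \ref{lem:half} and the last assertion of Lemma \ref{lem:upper} yield
\[
\EE q(u')\ge x^{-o(1)}\Phi(u).
\]
Let $B^+=[0,2R]\times[-2R,2R]^{d-1}$, and let $Q$ be the $P_0$-probability that the walk stays in $B^+$ for $u'$ steps. By translation invariance, $\EE q(u')\le VQ$.

Consider the event that $T_R<D$ and that the walk stays in $X_{T_R}+B^+$ for the $u'$ steps following $T_R$. The environment at levels $R$ and higher is independent of the path up to $T_R$. So this event has probability $P_0\{T_R<D\}\,Q\ge cQ$. It implies $T_N>u'$, and hence $\tau_N>u'$. Furthermore, $\{T_R<D<\infty\}\subset\{\rho_0\ge R\}$ is negligible. The slab structure under $P_0\{\,\cdot\mid D=\infty\}$ now shows that
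\[
x^{-o(1)}\Phi(u)\le P_0\{t_1+\dots+t_N>u'\}.
\]
On the event on the right, the long slabs among $1,\dots,N$ have total duration greater than $u$. Either one of them lasts longer than $u$, or there are at least two of them. By Lemma \ref{lem:several},
\[
x^{-o(1)}\Phi(u)\le N\F(u)+x^{-\alpha/3}\Phi(u).
\]
The last term can be absorbed on the left, and \eqref{lower} follows.

We turn to \eqref{sum}. The second equivalence holds because the $t_i$ are independent and $\F_0(u)+N\F(u)\to0$. The event $\{J_N>u\}$ contains $\{\max_it_i>u\}$, and on their difference at least two slabs are long. By Lemma \ref{lem:several} and \eqref{lower}, the difference has probability at most $y^{-\eps}x^{o(1)}N\F(u)=o(N\F(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Part (1) follows from Lemma \ref{lem:upper}, \eqref{lower} and $\F\le C\F_0$. These also give $\F(2x)\ge\exp\{-CL^b\}$. Hence, for both choices of $G$, Lemma \ref{lem:hazard} implies
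\[
G(u+1)\ge(1-L^C/x)\,G(u),\qquad x/2\le u\le2x.
\]
Iterating this at most $x^{1-\eps}+1$ times proves (2). For (3), take $y=x^{2/3}$. Then
\[
2\F(x)-\F(x)^2\le P_0\{t_1+t_2>x\}\le2\F(x-y)+P_0\{t_1>y,\ t_2>y,\ t_1+t_2>x\}.
\]
The last term is $o(\F(x))$ by Lemma \ref{lem:several} and \eqref{lower}, and $\F(x-y)\sim\F(x)$ by (2).
\end{proof}

\subsection{Final steps in the proof of Theorem \ref{thm:main}}\label{sec:final}

\emph{Part} (1). Put $\beta=\min(\alpha,2)$. Choose $\eps\in(0,1/3)$ so small that $y=x^{1-\eps}$ satisfies $2n\le y^{\beta-\eps}$ for all $x\ge x_n$ and large $n$. Let $\Delta=x^{1-\eps/2}$.

Since $\ell_i\le t_i$, the summands of $U_k$ are bounded by $Cy$. For $\alpha>1$ we have $E_0\xi_1=0$. In all cases the bound $\F(u)\le Cu^{-\alpha}$ gives
\[
\big|E_0\xi_1\one_{\{t_1\le y\}}\big|\le Cy^{1-\beta}\log y,\qquad
E_0\xi_1^2\one_{\{t_1\le y\}}\le Cy^{2-\beta}\log y.
\]
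So for $k\le2n$ the sum $U_k$ has mean $O(y)$ and variance $O(y^2)$. By Bernstein's inequality \eqref{bern}, the event $\{\max_{k\le2n}|U_k|>\Delta\}$ has probability at most $2\exp\{-cx^{\eps/2}\}$, which is negligible.

Fix $\eta\in(0,1)$ and let $k_\pm=\lfloor(1\pm\eta)n/m\rfloor$. The widths have exponential moments, so $k_-<\nu\le k_+$ outside an event of probability $Ce^{-cn}$, where the constants depend on $\eta$. This event is negligible because $L^b\le s_n^b=o(n)$. By \eqref{sandwich}, outside a negligible event,
\begin{equation}\label{sand2}
J_{k_-}-C\Delta\le T_n-\gamma n\le J_{k_+}+C\Delta.
\end{equation}
By \eqref{sum} and Theorem \ref{thm:tail}(2),
\[
P_0\{J_{k_\pm}>x\mp C\Delta\}\sim\F_0(x)+k_\pm\F(x).
\]
Letting $\eta\downarrow0$ proves \eqref{main1}. If $s_n=O(\log n)$, then $\F_0(x)\le x^{o(1)}\F(x)=o(n\F(x))$ by Theorem \ref{thm:tail}(1).

\medskip
\emph{Part} (2). Choose $\eps\in(0,1/10)$ so small that $y=n^{1/2-\eps}$ satisfies $2n\le y^{\alpha-\eps}$ for large $n$. Put $x_*=n^{1/2+\eps}$.

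\emph{Step} 1: \emph{The range $x\ge x_*$.} Here the event $\{\sigma\sqrt n|Z|>x^{1-\eps/2}\}$ is negligible. By Theorem \ref{thm:tail}(2), the denominator in \eqref{main2} is asymptotic to $\F_0(x)+(n/m)\F(x)$. So \eqref{main2} follows from part (1) with $\delta=\eps$.

\emph{Step} 2: \emph{Reduction to a fixed number of slabs for $x\le x_*$.} From now on we use the preceding sections with $x_*$ as the large parameter. Note that $x_*^{2/3}\le y\le x_*$. The denominator in \eqref{main2} is at least $\F_0(x_*)/2$, so negligible terms can be ignored.

Let $\Delta=n^{1/2-\eps/2}$ and $k_\pm=\lfloor n/m\pm n^{2/3}\rfloor$. Outside a negligible event we have $k_-<\nu\le k_+$. The sums $U_k-U_{k_-}$, $k_-\le k\le k_+$, have mean $O(y)$ and variance $O(n^{2/3})=O(y^2)$. By \eqref{bern} they are all at most $\Delta$ in absolute value, outside a negligible event. Hence \eqref{sandwich} becomes
\[
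U_{k_-}+J_{k_-}-C\Delta\le T_n-n/v\le U_{k_+}+J_{k_+}+C\Delta.
\]
It suffices to show, for $k=k_-$ and $k=k_+$ and for either sign, that
\begin{equation}\label{goal}
P_0\{U_k+J_k>x\pm C\Delta\}\sim P_0\{\sigma\sqrt nZ+M_n>x\}.
\end{equation}

\emph{Step} 3: \emph{The short slabs.} Condition on the set of long slabs among $0,\dots,k$ and on their durations. We may assume that there are at most $R$ of them. Then $J_k$ is fixed, and $U_k$ is a sum of $n/m+O(n^{2/3})$ independent copies of $\xi_1$ conditioned on $\{t_1\le y\}$. These are bounded by $Cy$. As $\alpha>2$, the sum has mean $O(ny^{1-\alpha})=O(y)$ and variance $\sigma^2n(1+O(n^{-c}))$.

By the Cram\'er--Feller estimate \eqref{feller}, applied to both tails, there is $c'>0$ such that the conditional probability of $\{U_k>z\sigma\sqrt n\pm C\Delta\}$ is asymptotic to $P_0\{Z>z\}$, uniformly for $|z|\le n^{c'}$. By monotonicity, both probabilities are negligible for $z>n^{c'}$, and both tend to one for $z<-n^{c'}$. Thus, up to a negligible term, the left side of \eqref{goal} is
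\[
(1+o(1))\,P_0\{\sigma\sqrt nZ+J_k>x\}.
\]

\emph{Step} 4: \emph{The long slabs.} Let $M_n'=M_n\one_{\{M_n>y\}}$. By \eqref{sum} and $k\sim n/m$,
\[
P_0\{J_k>u\}\sim P_0\{M_n'>u\}
\]
uniformly for $y\le u\le2x_*$. This extends to all $u\le2x_*$, since both sides are constant on $[0,y]$ and equal to one for $u<0$. Substitute $u=x-\sigma\sqrt nZ$, which is at most $2x_*$ outside a negligible event, and average over $Z$. This replaces $J_k$ by $M_n'$.

Finally, $0\le M_n-M_n'\le y$. A shift by $y/(\sigma\sqrt n)=O(n^{-\eps})$ changes a standard normal tail probability only by a factor $1+o(1)$ and a negligible term. So $M_n'$ may be replaced by $M_n$, and \eqref{goal} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:slow}]
Let $k=\lceil wn\rceil$, and define $R$ with $n$ as the large parameter. If $h(X_n)<k$ and $T_{k+R}\le n$, then no regeneration occurs at the levels $k,\dots,k+R$. One of the slabs $0,\dots,k$ then has width greater than $R$, which is a negligible event. Up to a negligible term, therefore,
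\[
P_0\{T_k>n\}\le P_0\{h(X_n)<wn\}\le P_0\{T_{k+R}>n\}.
\]
Apply Theorem \ref{thm:main}(1), with $\delta$ small, to both bounds. The thresholds are $(1-w/v)n+O(R)$, and the error $O(R)$ is removed by Theorem \ref{thm:tail}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Let $\mathcal A=\{T_n-\gamma n>x\}$, and let $I$ be the number of indices $1\le i\le n/m$ with $t_i>x$. With respect to $P_0$, the two laws have densities $\one_{\mathcal A}/P_0\{\mathcal A\}$ and $I/E_0I$. Theorem \ref{thm:main}(1) gives $P_0\{\mathcal A\}\sim E_0I$.

By \eqref{sand2}, outside a negligible event, $\max_{1\le i\le k_-}t_i>x+C\Delta$ implies both $\mathcal A$ and $I\ge1$. Hence
\[
E_0\min(\one_{\mathcal A},I)\ge(1-\eta-o(1))\,E_0I.
\]
Since $\eta$ is arbitrary, the integral of the minimum of the two densities tends to one. This is the first assertion. For the second, (T) and the bound $\F(x)\ge\exp\{-CL^b\}$ give
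\[
P_0\{\rho_1>C'L^b\mid t_1>x\}\le\exp\{(C-cC')L^b\},
\]
which tends to zero if $C'$ is large.
\end{proof}

\section{Ruin probabilities}\label{sec:ruin}

Suppose that $\alpha>1$ and that the walk is allowed $1/v+\mu$ units of time per level, where $\mu>0$. The probability that it is ever late by more than $u$ is
\[
\psi(u)=P_0\Big\{\sup_{n\ge1}\,(T_n-n/v-\mu n)>u\Big\}.
\]
For the partial sums of a solution to a stochastic recurrence equation, the corresponding probability was found in \cite[Theorem 4.1]{BDMZ}. Here we obtain a formula of Embrechts--Veraverbeke type.

\begin{theorem}\label{thm:ruin}
Assume {\rm(T)} and {\rm(H)} with $\alpha>1$. For every $\mu>0$,
\[
\psi(u)\sim\frac1{\mu m}\int_u^\infty\F(s)\,ds,\qquad u\to\infty.
\]
\end{theorem}

\begin{proof}
Write $\F_I(u)=\int_u^\infty\F(s)\,ds$. We first verify condition \eqref{sstar} of Appendix \ref{app:ineq}. Choose $\eps\in(0,1/3)$ with $(1-\eps)\alpha>1$, and put $y=x^{1-\eps}$. By Theorem \ref{thm:tail}(2),
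\[
\int_0^y\F(x-s)\F(s)\,ds\sim\F(x)\,E_0t_1.
\]
For $y\le s\le x/2$, Lemma \ref{lem:several} with $N=2$ and \eqref{lower} give
\[
\F(x-s)\F(s)\le P_0\{t_1>y,\ t_2>y,\ t_1+t_2>x\}\le y^{-\alpha}x^{o(1)}\F(x).
\]
The integral over $[y,x/2]$ is thus $o(\F(x))$, and \eqref{sstar} follows by symmetry.

Now take $u$ as the large parameter in the definition of $R$. Theorem \ref{thm:tail}(2) gives $\F_I(u)\ge cu^{2/3}\F(u)$. Together with Theorem \ref{thm:tail}(1), this yields
\begin{equation}\label{integr}
\F_0(u)=o(\F_I(u)),\qquad \F_I(u-R)\sim\F_I(u).
\end{equation}

Put $\kappa=1/v+\mu$ and $\chi_i=t_i-\kappa\ell_i$, so that $E_0\chi_1=-\mu m$. For $0\le\eta<\mu m$ let
\[
\Gamma_\eta=\sup_{k\ge0}\sum_{i=1}^k(\chi_i+\eta).
\]
The event $\{\ell_1>R\}$ is negligible, so $P_0\{\chi_1+\eta>u\}\sim\F(u)$ by Theorem \ref{thm:tail}(2). Both $\chi_0$ and $t_0$ are independent of $\Gamma_\eta$, and by \eqref{integr} their right tails are $o(\F_I)$. Lemma \ref{lem:ev} therefore gives
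\begin{equation}\label{ev}
P_0\{\chi_0+\Gamma_\eta>u\}\sim P_0\{t_0+\Gamma_\eta>u\}\sim\frac{\F_I(u)}{\mu m-\eta}.
\end{equation}

Restricting $n$ to the regeneration levels, we get $\psi(u)\ge P_0\{\chi_0+\Gamma_0>u\}$. This gives the lower bound.

For the upper bound let $\eta>0$. If $\nu(n)=k$, then $T_n-\kappa n\le\chi_0+\dots+\chi_k+\kappa\ell_k$. Hence
\[
\sup_{n\ge1}\,(T_n-\kappa n)\le t_0+\Gamma_\eta+\sup_{k\ge1}\,(\kappa\ell_k-\eta k)^+.
\]
By (T) and a union bound, the last supremum exceeds $R$ with probability at most $Ce^{-cR}$, which is negligible. By \eqref{integr} and \eqref{ev}, $\limsup_{u\to\infty}\psi(u)/\F_I(u)\le1/(\mu m-\eta)$. Let $\eta\downarrow0$.
\end{proof}

\appendix

\section{Classical results for sums of independent random variables}\label{app:ineq}

\begin{lemma}
Let $\eta_1,\dots,\eta_N$ be independent and centered, with $|\eta_i|\le y$. Let $s^2$ be the variance of their sum.

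\emph{Bernstein's inequality.} For $u>0$,
\begin{equation}\label{bern}
\PP\Big\{\max_{k\le N}|\eta_1+\dots+\eta_k|>u\Big\}\le2\exp\Big\{-\frac{u^2}{2s^2+2uy/3}\Big\}.
\end{equation}

\emph{The Cram\'er--Feller estimate} \cite{Feller}. There are absolute constants $c,C$ such that, if $z\ge0$ and $(1+z)y\le cs$, then
\begin{equation}\label{feller}
\Big|\log\frac{\PP\{\eta_1+\dots+\eta_N>zs\}}{\PP\{Z>z\}}\Big|\le C(1+z^3)\frac ys.
\end{equation}
\end{lemma}

The next lemma combines a criterion of Kl\"uppelberg \cite{Klu}, the theorem of Embrechts and Veraverbeke \cite{EV}, and a standard closure property of subexponential laws; see \cite[Chapters 3 and 5]{FKZ}.

\begin{lemma}\label{lem:ev}
Let $\F$ be the tail of a law on $[0,\infty)$ with unbounded support and finite mean. Suppose that
\begin{equation}\label{sstar}
\int_0^x\F(x-s)\F(s)\,ds\sim2\F(x)\int_0^\infty\F(s)\,ds,\qquad x\to\infty.
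\end{equation}
Let $\Gamma$ be the supremum of a random walk started at $0$ whose i.i.d.\ steps have mean $-\mu<0$ and right tail asymptotic to $\F$. Let $\chi$ be a real variable independent of $\Gamma$ with $\PP\{\chi>u\}=o\big(\int_u^\infty\F(s)\,ds\big)$. Then
\[
\PP\{\chi+\Gamma>u\}\sim\frac1\mu\int_u^\infty\F(s)\,ds,\qquad u\to\infty.
\]
\end{lemma}

\section{Proof of Lemma \ref{lem:half}}\label{app:half}

Fix $\omega\in\mathcal G$ with $\Lambda u\le R$. Put $t=(2R+2)u$ and $\Delta=\lceil1/\Lambda\rceil$. For large $x$ we have $\Lambda\le x^{-1/3}$ and $\Lambda t\le R^3$. So Lemma \ref{lem:surv} gives
\begin{equation}\label{Sall}
S(r)\le Ke^{-\Lambda r}\qquad\text{for all integers }0\le r\le t.
\end{equation}

Consider a path that stays in $B$ up to time $t$. Its level reaches a new strict minimum at most $2R+1$ times, time $0$ included. Hence one of these times is at most $t-u$ and is followed by $u$ steps without a new minimum. In other words, there is a level $j\in[-R,R]$, first visited at a time $r_j\le t-u$, such that $h(X_k)\ge j$ for $r_j\le k\le r_j+u$.

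Fix $j$ and an integer $i$ with $0\le i\le t/\Delta$, and require in addition that $i\Delta\le r_j<(i+1)\Delta$. Apply the strong Markov property at the times $r_j$ and $r_j+u$. By \eqref{Sall}, from any starting point the probability of this event is at most
\[
S(i\Delta)\,q(u)\,S\big((t-u-(i+1)\Delta)^+\big)\le K^2q(u)\,e^{-\Lambda(t-u-\Delta)}\le e^2K^2q(u)\,e^{-\Lambda(t-u)}.
\]
There are $2R+1$ choices of $j$ and at most $R^3+1$ choices of $i$. Together with \eqref{perron}, this gives
\[
e^{-\Lambda t}\le S(t)\le CR^4K^2q(u)\,e^{-\Lambda(t-u)}.
\]
Thus $q(u)\ge(CR^4K^2)^{-1}e^{-\Lambda u}$, and $R^4K^2=x^{o(1)}$. \qed

\end{document}
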